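\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\SP}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Cao--He classification by restriction to a flat]
{Linear stability of Perelman's $\nu$-entropy on symmetric spaces:
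a short proof by restriction to a flat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cao and He determined which irreducible symmetric spaces of compact type are
linearly stable for Perelman's $\nu$-entropy. Their proof rests on Koiso's
case-by-case analysis of the Lichnerowicz Laplacian and on tables of first
eigenvalues. We give a short proof that uses neither. The main point is that a
symmetric eigentensor whose eigenvalue lies below the first eigenvalue on
functions is a Killing tensor. This removes the gauge condition from the
problem, and what remains is decided by the highest root.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a simply connected irreducible symmetric space of compact type,
scaled so that $\Ric=\frac12 g$. The second variation $\delta^2\nu$ of
Perelman's entropy is a quadratic form on symmetric $2$-tensors. It vanishes on
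the space $\mathcal T=\R g\oplus\{\mathcal L_Yg\}$ of trivial variations, where
$Y$ runs over the vector fields. We call $M$
\begin{itemize}
\item \emph{unstable} if $\delta^2\nu(h)>0$ for some $h$;
\item \emph{neutrally stable} if $\delta^2\nu\le0$ and there is a
\emph{neutral direction}, that is, some $h\notin\mathcal T$ with
$\delta^2\nu(h)=0$;
\item \emph{strictly stable} if $\delta^2\nu(h)<0$ for all $h\notin\mathcal T$.
\end{itemize}
A tensor is \emph{TT} if it is trace-free and divergence-free. Write
$Q_n=\SO(n+2)/\SO(n)\times\SO(2)$.

\begin{thm}[{Cao--He \cite[Theorem 4.3]{CH}}]\label{main}
Suppose that $M$ is not a sphere.
\begin{enumerate}
\item The following spaces are unstable:
\begin{enumerate}
\item the groups $\SU(n)$ $(n\ge3)$ and $\SP(n)$ $(n\ge2)$;
\item $\SU(2n)/\SP(n)$ $(n\ge3)$, $\SP(p+q)/\SP(p)\times\SP(q)$
$(p\ge q\ge1,\ p+q\ge3)$, $E_6/F_4$ and $F_4/\Spin(9)$;
\item $\SP(n)/\Un(n)$ $(n\ge2)$, including $Q_3=\SP(2)/\Un(2)$.
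\end{enumerate}
\item The following spaces are neutrally stable: the group $G_2$, the spaces
$\SU(n)/\SO(n)$ $(n\ge3)$, and the remaining Hermitian spaces
\begin{gather*}
\Un(p+q)/\Un(p)\times\Un(q)\ \ (p\ge q\ge1,\ p+q\ge3),\qquad Q_n\ \ (n\ge5),\\
\SO(2n)/\Un(n)\ \ (n\ge5),\qquad E_6/\SO(10)\cdot\SO(2),\qquad
E_7/E_6\cdot\SO(2).
\end{gather*}
All of them except $\SU(n)/\SO(n)$ have a conformal neutral direction. The
complex Grassmannians with $q\ge2$ also have a TT neutral direction.
\item All other spaces are strictly stable. These are the groups $\Spin(n)$
$(n\ge7)$, $E_6$, $E_7$, $E_8$, $F_4$, the Grassmannians
$\SO(p+q)/\SO(p)\times\SO(q)$ $(p\ge q\ge3,\ p+q\ge7)$, and
\begin{gather*}
E_6/[\SP(4)/{\pm I}],\quad E_6/\SU(2)\cdot\SU(6),\quad E_7/[\SU(8)/{\pm I}],
\quad E_7/\SO'(12)\cdot\SU(2),\\
E_8/\SO'(16),\quad E_8/E_7\cdot\SU(2),\quad F_4/\SP(3)\cdot\SU(2),\quad
G_2/\SO(4).
\end{gather*}
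\end{enumerate}
\end{thm}

We have made explicit two points that are implicit in \cite{CH}: scaling counts
as a trivial variation, and the last sentence of (2) concerns $q\ge2$, as in
\cite[Theorem 4.1 and Table 2]{CH}.

\subsection*{Previous work}
The proof in \cite{CH} combines the criterion of Cao, Hamilton and Ilmanen
\cite{CHI} with three quoted computations. The first is Koiso's analysis of TT
tensors on $M=G/K$ \cite{K80,K82}. It lists the $G$-modules with small Casimir
eigenvalue and compares them, space by space, with the decomposition of the
symmetric square of the isotropy representation. The second is the treatment of
$Q_3$ by Gasqui and Goldschmidt \cite{GG}. The third is the table of first
eigenvalues on functions due to Nagano and Urakawa (see \cite{U} and
\cite[Appendix A]{CH}).

Semmelmann and Weingart \cite{SW} and Schwahn \cite{S} later settled the cases
of the Einstein--Hilbert stability problem that Koiso had left open. Hall,
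Schwahn and Semmelmann \cite{HSS} explain most of the infinitesimal Einstein
deformations through Jordan algebras, but take the classification from Koiso.
The recent survey \cite[\S9.3]{SS} describes the same route, and I know of no
other proof of Theorem~\ref{main}.

\subsection*{What is new}
The contribution of this paper is the proof. Let $\Delta_L\ge0$ be the
Lichnerowicz Laplacian, and let $\lambda_1$ be its first positive eigenvalue on
functions. The key statement, which I have not found in the literature, is
Proposition~\ref{flat}:
\begin{quote}
\emph{A symmetric eigentensor of $\Delta_L$ with eigenvalue less than
$\lambda_1$ is a Killing tensor.}
\end{quote}
Its proof takes one paragraph and uses no classification. In degree one, it
shows that stability depends only on the first positive eigenvalue of $\Delta_L$
on \emph{all} symmetric $2$-tensors. In degree two, it reduces the problem to an
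elementary question on roots. A single identity for Casimir eigenvalues
(Lemma~\ref{level}) replaces both the list of small modules and the table of
first eigenvalues.

As a result we use no branching tables, decompose no symmetric square, and treat
all spaces in part (3) by one argument. Apart from textbook facts, listed in the
next section, we quote only the general formula for $\delta^2\nu$. We do not
reprove the Einstein--Hilbert results for the spaces in (1a) and (1b), which are
not part of Theorem~\ref{main}.

\section{Standard facts}

Write $M=G/K$ with $G$ compact and simply connected and $K$ the connected fixed
group of an involution $\sigma$. Let $\fg=\fk\oplus\fp$ be the Cartan
decomposition. We give $\fg$ the negative of its Killing form, which yields
$\Ric=\frac12g$. Either $\fg=\fs$ is simple (\emph{type I}), or
$\fg=\fs\oplus\fs$ with $\fs$ simple and $M$ is a group (\emph{type II}).
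Throughout, $D_3$ counts as $A_3$ and $B_2$ as $C_2$. In a simply laced root
system all roots count as long.

Fix a Cartan subspace $\fa\subset\fp$, that is, a maximal abelian subspace. All
Cartan subspaces are $K$-conjugate. Extend $\fa$ to a Cartan subalgebra
$\ft=\fa\oplus\fb$ with $\fb\subset\fk$. We regard weights as elements of $\ft$,
so that $H\in\ft$ acts on a vector of weight $\mu$ by $i\ip\mu H$. The nonzero
projections of the roots to $\fa$ form the irreducible, possibly nonreduced,
system $\Sigma$ of restricted roots. Its Weyl group is $W=N_K(\fa)/Z$, where $Z$
is the centralizer of $\fa$ in $K$. We choose positive systems so that positive
roots project into $\Sigma^+\cup\{0\}$.

The irreducible complex module $V=V_\lambda$ of highest weight $\lambda$ has
Casimir eigenvalue $c(V)=\ip\lambda{\lambda+2\rho}$, where $2\rho$ is the sum of
the positive roots. The adjoint module $\fs_\C$ has $c=1$. We denote its highest
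weight by $\theta$. If $\mu$ is a dominant weight occurring in $V_\lambda$, then
\begin{equation}\label{mono}
c(V_\lambda)-c(V_\mu)=\ip{\lambda-\mu}{\lambda+\mu+2\rho}\ge0 .
\end{equation}

\smallskip\noindent\textbf{(F1) Harmonic analysis.}
On tensor fields, $\Delta_L$ is the Casimir operator of $G$ (see
\cite[\S3]{S}). In particular it commutes with $\tr$, $\dv$ and $\nabla$. A
\emph{covariant} of degree $d$ is a $K$-equivariant homogeneous polynomial map
$A\colon\fp\to V$ of degree $d$ into an irreducible $G$-module. Together with
$\xi\in V^*$ it defines a complex symmetric $d$-tensor field $h$ by
\begin{equation}\label{frob}
h(x_*X,\dots,x_*X)=\xi\bigl(xA(X)\bigr)\qquad(x\in G,\ X\in\fp),
\end{equation}
and $\Delta_Lh=c(V)h$. By Frobenius reciprocity, \eqref{frob} identifies these
covariants with the $G$-maps from $V^*$ to symmetric $d$-tensor fields. Hence
the fields \eqref{frob} span every eigenspace. For $d=0$ this says that
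$\lambda_1$ is the least $c(V)$ over the nontrivial \emph{spherical} modules,
those with $V^K\ne0$.

\smallskip\noindent\textbf{(F2) The Cartan--Helgason theorem}
\cite[Ch.~V, Theorem 4.1]{H2}. The module $V_\mu$ is spherical if and only if
$\mu\in\fa$ and $\ip\mu\alpha/|\alpha|^2\in\Z$ for all $\alpha\in\Sigma$. Also,
$\exp(2\pi\alpha/|\alpha|^2)$ lies in $K$, and hence in $Z$, for all
$\alpha\in\Sigma$ \cite[Ch.~VII, \S8]{H1}.

\smallskip\noindent\textbf{(F3) Root systems} \cite{B}.
(a) If $\fs$ is not of type $A$ or $C$, then $\theta$ is a fundamental weight,
and the corresponding simple root $\alpha_*$ is long. So $\theta$ is orthogonal
to all other simple roots.
(b) In an irreducible root system other than $C_r$ and $BC_r$, the long roots
form one Weyl orbit, and they form an irreducible simply laced system of full
rank. (For $B_r$, $F_4$, $G_2$ this system is $D_r$, $D_4$, $A_2$.)

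\smallskip\noindent\textbf{(F4) Cartan's list} \cite[Ch.~X, Table VI]{H1}.
In type I, the highest restricted root has multiplicity one, except for spheres
and the spaces in (1b). Multiplicity one implies $\theta\in\fa$: the roots
$\theta$ and $-\sigma\theta$ both project to the highest restricted root, so
they coincide. Also, a space of type I is Hermitian if and only if $\fk$ has
nonzero centre, that is, if and only if $\fg_\C$ is spherical.

\section{Tensors below the first eigenvalue}

Restriction to a Cartan subspace is a classical device. It is used for tensors
in the work of Gasqui and Goldschmidt \cite{GG}, and for Killing tensors in
\cite{MNN}. We combine it with (F2).

\begin{prop}\label{flat}
Let $A\colon\fp\to V$ be a covariant with $c(V)<\lambda_1$. Then, for each
$X\in\fp$, the centralizer of $X$ in $\fg$ annihilates $A(X)$. In particular,
every symmetric eigentensor of $\Delta_L$ with eigenvalue less than $\lambda_1$
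is a Killing tensor.
\end{prop}

\begin{proof}
The space $V^Z$ is preserved by $\fa$ and by $N_K(\fa)$, and it is annihilated
by $\fb$. So it is spanned by weight vectors, whose weights form a $W$-invariant
subset of $\fa$. Suppose that one of these weights, $\mu$, is nonzero. Using $W$
we may take $\mu$ dominant. Since $\exp(2\pi\alpha/|\alpha|^2)\in Z$, we have
$\ip\mu\alpha/|\alpha|^2\in\Z$ for all $\alpha\in\Sigma$. Thus $V_\mu$ is
spherical, and \eqref{mono} gives $\lambda_1\le c(V_\mu)\le c(V)$, a
contradiction. Hence $\fa$ annihilates $V^Z$, which contains $A(\fa)$. Any two
commuting elements $X,Y\in\fp$ are simultaneously $K$-conjugate into $\fa$, so
$Y\cdot A(X)=0$. If $Y\in\fk$ commutes with $X$, the same holds by equivariance.
These two kinds of elements span the centralizer of $X$.

Along the geodesic $\gamma(t)=x\exp(tX)K$, the tensor \eqref{frob} satisfies
$h(\dot\gamma,\dots,\dot\gamma)=\xi(x\exp(tX)A(X))$. This is constant in $t$,
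which is the definition of a Killing tensor.
\end{proof}

From now on $M$ is not a sphere. Let $\Lambda$ be the first positive eigenvalue
of $\Delta_L$ on all symmetric $2$-tensors. The tensors $fg$ show that
$\Lambda\le\lambda_1$. By (F1),
\[
\Lambda=\min\{c(V): V\text{ is nontrivial and admits a nonzero quadratic
covariant}\}.
\]

\begin{prop}\label{crit}
$M$ is unstable, neutrally stable or strictly stable according as $\Lambda<1$,
$\Lambda=1$ or $\Lambda>1$. If $\Lambda=1$, there is a conformal neutral
direction if and only if $\lambda_1=1$.
\end{prop}

\begin{proof}
Let $m=\dim M$. By \cite{CHI} and \cite[Theorem 1.2]{CZ}, $\delta^2\nu(h)$ is a
positive multiple of $\int\ip{Nh}h$, where $N$ is the formally self-adjoint
operator
\[
Nh=(1-\Delta_L)h+2\dv^*\dv h+\nabla^2v_h
-\frac{\int\tr h}{m\operatorname{vol}M}\,g .
\]
Here $\dv^*\omega=-\frac12\mathcal L_{\omega^\sharp}g$, and $v_h$ is the unique
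solution of $(\frac12-\Delta_L)v_h=\dv\dv h$.

Clearly $Ng=0$. For $h=\mathcal L_Yg$, differentiating $2\Ric=g$ along the flow
of $Y$ gives
\[
\Delta_Lh-2\dv^*\dv h-\nabla^2\tr h=h .
\]
The trace of this identity says that $v_h=\tr h$, and the identity itself then
says that $Nh=0$. So $N\mathcal T=0$. The symmetric $2$-tensors split as
$\mathcal T\oplus\mathcal D$, where $\mathcal D=\{h:\dv h=0,\ \int\tr h=0\}$,
and on $\mathcal D$ we have $N=1-\Delta_L$. For the first claim it therefore
suffices to show that the least eigenvalue of $\Delta_L$ on $\mathcal D$ is
$\Lambda$.

The kernel of $\Delta_L$ consists of the $G$-invariant tensors, so it is $\R g$.
Thus the least eigenvalue on $\mathcal D$ is at least $\Lambda$, and it remains
to find a $\Lambda$-eigentensor in $\mathcal D$.

\emph{Suppose $\Lambda<\lambda_1$.} Then every $\Lambda$-eigentensor $h$ is TT.
Indeed, $\tr h=0$ because $0<\Lambda<\lambda_1$. By Proposition~\ref{flat},
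$\dv h$ is a Killing $1$-form, so $\int|\dv h|^2=\int\ip h{\dv^*\dv h}=0$.

\emph{Suppose $\Lambda=\lambda_1$.} Following \cite{CHI}, take a
$\lambda_1$-eigenfunction $f$ and put $h_f=(\lambda_1-\frac12)fg+\nabla^2f$.
Then $\Delta_Lh_f=\lambda_1h_f$, and $\dv h_f=0$ because
$\dv\nabla^2f=(\frac12-\lambda_1)\,df$. Moreover
$\tr h_f=((m-1)\lambda_1-\frac m2)f$, which is nonzero by the
Lichnerowicz--Obata theorem. So $0\ne h_f\in\mathcal D$.

Finally let $\Lambda=1$. If $\lambda_1=1$, then $fg\equiv2h_f$ modulo
$\mathcal T$, so $fg$ is a neutral direction. If $\lambda_1>1$ and
$\delta^2\nu(ug)=0$, then the $\mathcal D$-component $h$ of $ug$ satisfies
$\Delta_Lh=h$, so it is TT. Hence $\int|h|^2=\int\ip h{ug}=0$, and
$ug\in\mathcal T$.
\end{proof}

\section{The highest root and the first eigenvalue}

The \emph{level} of a nontrivial irreducible $\fs$-module with highest weight
$\lambda$ is the positive integer $\ell=2\ip\lambda\theta/|\theta|^2$.

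\begin{lem}\label{level}
Let $U$ be a nontrivial irreducible $\fs$-module of level $\ell$.
\begin{enumerate}
\item[(a)] If $c(U)\le1$, then $\ell=1$ or $U=\fs_\C$.
\item[(b)] If $\ell=1$, then the long root vectors annihilate the zero weight
space of $U$.
\item[(c)] If $\fs$ is not of type $A$ or $C$, then $c(U)\ge\frac12$. Equality
holds for some $U$ if and only if $\fs$ is of type $G_2$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R_0$ be the set of positive roots orthogonal to $\theta$. The other
positive roots are the roots with $\ip\alpha\theta>0$. They are permuted by
$-s_\theta$, where $s_\theta$ is the reflection in $\theta$, so their sum is a
multiple $b\theta$ of $\theta$. From $c(\fs_\C)=1$ we get $(1+b)|\theta|^2=1$.
Writing $\lambda=\frac\ell2\theta+\lambda'$ with $\lambda'\perp\theta$, we obtain
\begin{equation}\label{cas}
c(U)=\frac\ell2+\frac{\ell(\ell-2)}4|\theta|^2+|\lambda'|^2
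+\sum_{\alpha\in R_0}\ip\lambda\alpha .
\end{equation}

(a) If $\ell\ge2$, then \eqref{cas} gives $c(U)\ge1$, with equality only for
$\lambda=\theta$.

(b) Otherwise some long root, and hence $\theta$, is a weight of $U$. Then
$\lambda-\theta$ is a sum of positive roots, so $\ell\ge2$.

(c) By (a) we may assume $\ell=1$. Then $\lambda$ is not a multiple of the
fundamental weight $\theta$, so $\ip\lambda\alpha\ge\frac12|\alpha|^2$ for some
simple root $\alpha\in R_0$. By Cauchy--Schwarz,
$|\lambda'|^2\ge\frac14|\alpha|^2$. Now \eqref{cas} gives
\[
c(U)\ge\tfrac12+\tfrac14\bigl(3|\alpha|^2-|\theta|^2\bigr)\ge\tfrac12 .
\]
The length ratio $|\theta|^2=3|\alpha|^2$ occurs only in $G_2$. For the
$7$-dimensional module of $G_2$ we have $\ell=1$, $R_0=\{\alpha\}$ with $\alpha$
short, and $\lambda'=\alpha/2$, so equality holds.
\end{proof}

\begin{prop}\label{fun}
We have $\lambda_1<1$ for the spaces in \textup{(1a)} and \textup{(1b)},
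$\lambda_1=1$ for the group $G_2$ and the Hermitian spaces, and $\lambda_1>1$
otherwise.
\end{prop}

\begin{proof}
In type II the spherical modules are $U\otimes U^*$, so
$\lambda_1=2\min c(U)$, the minimum being over nontrivial $\fs$-modules. The
defining modules of $\SU(n)$ and $\SP(n)$ have $c=\frac{n^2-1}{2n^2}<\frac12$
and $c=\frac{2n+1}{4n+4}<\frac12$. Lemma~\ref{level}(c) settles all other
groups.

Let $M$ be of type I and not in (1b). Then $\theta\in\Sigma$ by (F4), so
spherical modules have even level by (F2). By Lemma~\ref{level}(a),
$\lambda_1\ge1$. Equality holds exactly when $\fg_\C$ is spherical, that is,
when $M$ is Hermitian.

Each space in (1b) has an evident spherical module with $c<1$. Below, $\mathcal
H_n$ denotes Hermitian $n\times n$ matrices, $\mathcal H_n^0$ the traceless
ones, and $c=\ip\lambda{\lambda+2\rho}$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|l|l|c}
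M&V&K\text{-fixed vector}&c(V)\\ \hline
\SU(2n)/\SP(n)&\bigwedge^2\C^{2n}&\text{the symplectic form}
&\frac{(n-1)(2n+1)}{2n^2}\\
\SP(p+q)/\SP(p)\times\SP(q)&\mathcal H^0_{p+q}(\mathbb H)_\C
&\operatorname{diag}(qI_p,-pI_q)&\frac{p+q}{p+q+1}\\
E_6/F_4&\mathcal H_3(\mathbb O)_\C&I_3&\frac{13}{18}\\
F_4/\Spin(9)&\mathcal H^0_3(\mathbb O)_\C&\operatorname{diag}(2,-1,-1)&\frac23
\end{array}
\]
Hence $\lambda_1<1$ for these spaces.
\end{proof}

\section{Quadratic covariants}

\begin{prop}\label{van}
Suppose that $M$ is not listed in Theorem~\textup{\ref{main}(1)}. Let
$A\colon\fp\to V$ be a nonzero quadratic covariant with $0<c(V)\le1$ and
$c(V)<\lambda_1$. Then $\fs$ is of type $A$ and $c(V)=1$.
\end{prop}

\begin{proof}
By hypothesis $\fs$ is not of type $C$. Since $\fp=K\cdot\fa$, we have
$A|_\fa\ne0$.

In type I we have $\theta\in\fa$ by (F4), and $\theta$ is a longest root of
$\Sigma$. In type II write $V=U\otimes U'$. Since
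$c(U)+c(U')<\lambda_1=2\min c$, one factor, say $U'$, is trivial. Projection to
the first factor of $\fg$ then identifies $\fp$ with $\fs$, the space $\fa$ with
a Cartan subalgebra of $\fs$, and $\Sigma$, up to scale, with the root system of
$\fs$.

Thus in both types $V$ is an $\fs$-module and $\theta\in\fa$.
Proposition~\ref{flat} gives:
\begin{itemize}
\item[$(*)$] for $X\in\fa$, the vector $A(X)$ has weight zero and is annihilated
by the root vectors of all roots of $\fs$ orthogonal to $X$.
\end{itemize}
Assume that the conclusion is false. We first show that
\begin{equation}\label{goal}
M\text{ is not Hermitian}\qquad\text{and}\qquad A(\theta)=0 .
\end{equation}
By Lemma~\ref{level}(a) there are two cases.

\emph{Case 1: $V$ has level one.} Let $X\in\fa$ be orthogonal to all short
simple roots. By $(*)$ and Lemma~\ref{level}(b), $A(X)$ has weight zero and is
annihilated by all simple root vectors. Since the highest weight of $V$ is not
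zero, $A(X)=0$.

As $A|_\fa\ne0$, some short simple root is therefore not orthogonal to $\fa$. So
$\fs$ is not simply laced. Nor is $M$ a quadric $Q_{2n-1}$ with $n\ge3$, for
there $\fs$ is of type $B_n$, $\fa=\R\varepsilon_1+\R\varepsilon_2$, and the
only short simple root is $\varepsilon_n$. This rules out type $A$ and all
Hermitian spaces outside (1c). By (F3a) we may now take $X=\theta$, and
\eqref{goal} follows.

\emph{Case 2: $V=\fs_\C$.} Here $\lambda_1>c(V)=1$, so $M$ is not Hermitian, and
by assumption $\fs$ is not of type $A$. By $(*)$ and (F3a), $A(\theta)$ lies in
the complexified Cartan subalgebra and is orthogonal to all simple roots except
$\alpha_*$. So $A(\theta)\in\C\theta$. Choose $k\in K$ inducing the reflection
$s_\theta\in W$. Then
\[
-A(\theta)=kA(\theta)=A(-\theta)=A(\theta),
\]
and \eqref{goal} follows.

We now derive a contradiction from \eqref{goal}. The system $\Sigma$ is not
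$C_r$ or $BC_r$. This is clear in type II. In type I, a longest root $\theta$ of
$C_r$ or $BC_r$ satisfies $\ip\theta\alpha/|\alpha|^2\in\Z$ for all
$\alpha\in\Sigma$, so $\fg_\C$ would be spherical and $M$ Hermitian.

By (F3b), $W\theta$ is therefore an irreducible simply laced root system
spanning $\fa$, and $A$ vanishes on it by equivariance. Let
$\beta_1,\dots,\beta_r$ be a base of this system, and let $B$ be the symmetric
bilinear map with $B(X,X)=A(X)$. Then $B(\beta_i,\beta_i)=0$. For $i\ne j$, the
sum $\beta$ of the simple roots on the path from $\beta_i$ to $\beta_j$ in the
Dynkin diagram is a root. By induction on the length of the path,
$0=A(\beta)=2B(\beta_i,\beta_j)$. Hence $A|_\fa=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition~\ref{crit} we must compare $\Lambda$ with $1$. The three families
of tensors that we need all come from squaring a matrix. They are known in other
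forms; see \cite{K80,GG,HSS}. Write $Y_0$ for the traceless part of a square
matrix $Y$.

\smallskip\noindent\emph{Part \textup{(1)}.}
For the spaces in (1a) and (1b), $\Lambda\le\lambda_1<1$ by
Proposition~\ref{fun}. For $\SP(n)/\Un(n)$, regard $\fg$ as the skew-Hermitian
quaternionic matrices. Then $A(X)=(X^2)_0$ is a quadratic covariant with values
in $\mathcal H_n^0(\mathbb H)_\C$. As $n\ge2$, it is nonzero at
$\operatorname{diag}(j,0,\dots,0)\in\fp$. Hence $\Lambda\le\frac n{n+1}<1$.

\smallskip\noindent\emph{Parts \textup{(2)} and \textup{(3)}.}
Let $M$ be any other space. Then $\lambda_1\ge1$ by Proposition~\ref{fun}, and
so $\Lambda\ge1$ by Proposition~\ref{van}. There are three cases.
\begin{itemize}
\item $M$ is $G_2$ or Hermitian. Then $\Lambda=\lambda_1=1$. So $M$ is neutrally
stable and has a conformal neutral direction.
\item $M=\SU(n)/\SO(n)$ with $n\ge3$. The covariant $A(X)=(X^2)_0\in\fg_\C$ is
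nonzero at $\operatorname{diag}(i,-i,0,\dots,0)\in\fp$. Thus
$\Lambda=1<\lambda_1$. So $M$ is neutrally stable and has no conformal neutral
direction.
\item In all remaining cases $\lambda_1>1$ and $\fs$ is not of type $A$.
Proposition~\ref{van} gives $\Lambda>1$, so $M$ is strictly stable.
\end{itemize}
These are the lists in the theorem, by Cartan's classification and the
isomorphisms $\Spin(5)=\SP(2)$, $\Spin(6)=\SU(4)$,
$Q_4=\Un(4)/\Un(2)\times\Un(2)$, $\SO(6)/\Un(3)=\C P^3$, $\SO(8)/\Un(4)=Q_6$ and
$\SO(6)/\SO(3)\times\SO(3)=\SU(4)/\SO(4)$.

\smallskip\noindent\emph{The TT direction on complex Grassmannians.}
Let $\fg=\mathfrak{su}(p+q)$ with $p\ge q\ge2$. For $X\in\fp$ the matrix $X^2$
is block diagonal. The traceless parts of its two blocks are linearly
independent quadratic covariants $A_1,A_2$ with values in
$\mathfrak{sl}_p(\C)\oplus\mathfrak{sl}_q(\C)\subset\fg_\C$. The trace of $A_i$
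over an orthonormal basis of $\fp$ is a $K$-fixed vector of this subspace, so it
is zero. Thus the associated tensors \eqref{frob} are trace-free, with
eigenvalue $1$.

The $K$-module $\fp_\C$ is a sum of two inequivalent irreducible modules.
Neither occurs in $\fk_\C$, on which the centre of $K$ acts trivially. By (F1),
$\fg_\C$ therefore occurs exactly twice in the $1$-forms. One copy consists of
the Killing forms, and every divergence is $L^2$-orthogonal to these. Hence
$\dv$ maps the plane spanned by $A_1,A_2$ into a space of linear covariants of
dimension at most one. Some nonzero combination of $A_1,A_2$ thus gives TT
tensors with eigenvalue $1$. A nonzero real or imaginary part of such a tensor
is a neutral direction. \qed

\end{document}
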